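\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Nat}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Does a positive operator with spectrum $\{1\}$\\ dominate the identity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a negative answer to this question of Huijsmans and de Pagter. We construct an irreducible, positive recurrent Markov chain whose transition matrix differs from the identity by a compact quasinilpotent operator. The spectrum of a finite chain is moved step by step, by attaching to it long pure death chains which are rarely visited. We obtain counterexamples which are contractions on $\ell^p$ and $L^p[0,1]$, $1\le p\le\infty$, and which are strongly dense among the Markov operators on $\ell^1$. We deduce that the inverse of a non-trivial Markov semigroup may grow subexponentially. The construction extends to every Banach lattice with infinitely many atoms.
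\end{abstract}

\section{Introduction}

This paper is about the constraints that positivity imposes on an operator whose spectrum is a single point. Let $T$ be a positive operator on a complex Banach lattice. Huijsmans and de Pagter asked whether
\begin{equation}\label{HdP}
\sigma(T)=\{1\}\quad\Longrightarrow\quad T\ge I .
\end{equation}
We refer to \cite{Zhang92,Drnovsek07,BadeaGluck} for the history of this problem, which is more than thirty years old. For the transition matrix of a Markov chain, $T\ge I$ means that every state is absorbing. In this setting the question is whether a chain which moves must have a spectral value other than $1$.

\medskip\noindent
In finite dimension, \eqref{HdP} holds for a simple reason. The diagonal entries of a nonnegative matrix do not exceed its spectral radius, and their mean is the mean of the eigenvalues. However, the trace does not prevent one small diagonal entry from being compensated by tiny displacements of a great many eigenvalues. We show that such a compensation is compatible with positivity, and that it can be repeated at smaller and smaller scales.

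\medskip\noindent
It is convenient to work in continuous time. By a \emph{generator} we mean a real matrix $A$ with nonnegative off-diagonal entries and zero row sums. The \emph{rate} of the state $i$ is $-A(i,i)$. For a finite generator and $c>0$, we consider the condition
\begin{equation}\label{disc}
|\lambda+c|<c\qquad\text{for every nonzero eigenvalue $\lambda$ of $A$.}
\end{equation}
In Section \ref{sec:step}, we enlarge an irreducible generator satisfying \eqref{disc} into one which satisfies it with $2c/3$ in place of $c$. The new states form pure death chains with rate $c$. The time needed to descend $k$ levels is a sum of $k$ independent exponential variables, with Laplace transform
\begin{equation}\label{laplace}
x^k,\qquad\text{where}\quad x=\frac{c}{c+\lambda}.
\end{equation}
The disc in \eqref{disc} is exactly the region where $|x|>1$. Long descents can therefore remove the eigenvalues lying in this disc, even if they are started at a very small rate. The difficulty is to choose nonnegative starting rates which create new eigenvalues only near $-c$.

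\medskip\noindent
Iterating this step gives our main result (Theorem \ref{main}). There is an irreducible stochastic matrix $T$ on $\Nat=\{1,2,\dots\}$, with an invariant probability $\pi$, such that
$$
T-I\ \text{ is compact}\qquad\text{and}\qquad\sigma(T)=\{1\}\qquad\text{on }\ell^p(\pi),\quad 1\le p\le\infty .
$$
Thus \eqref{HdP} fails, even for contractions on $\ell^2$. Any finite stochastic matrix appears, up to an arbitrarily small error, as a corner of such a matrix $T$. In Section \ref{sec:inverse}, we draw the consequences for the inverse of a Markov semigroup. In Section \ref{sec:lattices}, we prove that every Banach lattice with infinitely many atoms carries a counterexample with $T-I$ compact. For order continuous norms, this condition on the atoms is also necessary.

\medskip\noindent
The earlier results on Banach lattices that we know of establish \eqref{HdP} under additional hypotheses. Schaefer, Wolff and Arendt \cite{SWA} treat lattice isomorphisms. Zhang \cite{Zhang92,Zhang93} treats the case where $\log\|T^{-n}\|=O(n^\alpha)$ with $\alpha<1/2$, and Drnov\v sek \cite{Drnovsek07} the case where $n\|(T-I)^n\|^{1/n}\to0$. Counterexamples were known in ordered spaces which are not lattices \cite{Drnovsek07,BadeaGluck}.

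Enlarging a nonnegative matrix in order to prescribe its nonzero spectrum is the theme of the work of Boyle and Handelman \cite{BH}, and the encoding of added paths by polynomial matrices is used by Kim, Ormes and Roush \cite{KOR}. We borrow this point of view but do not use their theorems, since the matrix $I+A/c$ that we enlarge has in general negative diagonal entries. The proof of Lemma \ref{scalar} adapts the classical computation of the signs of the coefficients of the Weierstrass elementary factors \cite[Lemma 15.8]{Rudin}.

\medskip\noindent
The counterexample occupies Sections \ref{sec:step} and \ref{sec:main}. Sections \ref{sec:inverse} and \ref{sec:lattices} can be read independently of each other. Two standard tools are proved in Appendix \ref{app:tools}, and Appendix \ref{app:examples} illustrates the construction and its limits.

\section{Moving the spectrum of a finite chain}\label{sec:step}

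Matrices act on functions, written as columns, and on measures, written as rows. A matrix indexed by a set $V$ is extended by zeros to any larger set. We recall that a finite irreducible generator has $0$ as an algebraically simple eigenvalue, and that it has a strictly positive invariant measure.

\begin{prop}\label{step}
Let $A$ be an irreducible generator on a finite set $V$, with invariant measure $\mu>0$, and assume \eqref{disc}. For every $\delta\in(0,1)$, there is an irreducible generator $A'$ on a finite set $V'\supsetneq V$ with the following properties.
\begin{enumerate}[{\normalfont(i)}]
\item Every nonzero eigenvalue of $A'$ satisfies $|\lambda+c|<c/3$. In particular, $A'$ satisfies \eqref{disc} with $2c/3$ in place of $c$.
\item The matrix $G=A'-(1-\delta)A$ is a generator. Its rates are at most $c\delta$ on $V$ and equal to $c$ on $V'\setminus V$.
\item The measure $\mu$ extends to an invariant measure $\mu'$ of $A'$, with $\mu'(V')\le e^{2\delta}\mu(V)$.
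\end{enumerate}
\end{prop}

\noindent
No bound on the rates of $A$ is assumed: they may be much larger than $c$. This is what makes the iteration possible. Example \ref{ex:one} shows a simple instance of the mechanism.

The proof rests on two lemmas. The first one provides an entire function with a single zero, whose coefficients have a fixed sign and dominate a given small sequence.

\begin{lem}\label{scalar}
Let $\delta\in(0,1)$ and let $(a_k)_{k\ge2}$ be nonnegative numbers such that $a_k^{1/k}\to0$ and $\sum_k k^2a_k\le\delta$. There are numbers $s_k>a_k$, $k\ge2$, such that
$$
E(x)=1-(1-\delta)x-\sum_{k\ge2}s_kx^k
$$
is entire and its only zero is a simple zero at $x=1$. Moreover,
\begin{equation}\label{sums}
\sum_{k\ge2}s_k=\delta,\qquad 1+\sum_{k\ge2}(k-1)s_k\le e^{2\delta}.
\end{equation}
\end{lem}

\begin{proof}
Set $v_k=(k+1)a_{k+1}$ for $k\ge2$ and $v_1=\delta-\sum_{k\ge2}v_k$, so that $v_1\ge2a_2$. The tails $u_k=\sum_{l\ge k}v_l$ satisfy $u_1=\delta$ and $u_k^{1/k}\to0$. Hence the functions
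$$
H(x)=\exp\Big(\sum_{k\ge1}\frac{u_k}{k}\,x^k\Big),\qquad E(x)=(1-x)H(x)
$$
are entire, and the only zero of $E$ is a simple zero at $1$. Since
$(1-x)\sum_{k\ge1}u_kx^{k-1}=\delta-\sum_{k\ge1}v_kx^k$, we have
\begin{equation}\label{derivative}
-E'(x)=H(x)\Big(1-\delta+\sum_{k\ge1}v_kx^k\Big).
\end{equation}
In particular $E(0)=1$ and $E'(0)=-(1-\delta)$, so the expansion of $E$ has the announced form. All the Taylor coefficients of $H$ are strictly positive, and $H(0)=1$. Comparing the coefficients of $x^{k-1}$ in \eqref{derivative}, we get $ks_k>v_{k-1}\ge ka_k$ for $k\ge2$.

The first part of \eqref{sums} is the identity $E(1)=0$. Together with $-E'(1)=H(1)$, it gives $1+\sum_k(k-1)s_k=H(1)$. Finally,
$$
\log H(1)\le\sum_{k\ge1}u_k=\sum_{k\ge1}kv_k\le\delta+\sum_{k\ge2}k(k+1)a_{k+1}\le2\delta .\qedhere
$$
\end{proof}

\noindent
The second lemma yields the rates at which the descents will be started. We remove the nonzero eigenvalues of $A$ by a small signed correction. We then restore positivity by adding matrices of rank one, which affect only the constant functions.

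\begin{lem}\label{matrix}
Under the assumptions of Proposition \ref{step}, let $B=I+A/c$. There are positive numbers $(s_k)_{k\ge2}$ satisfying \eqref{sums} and matrices $(S_k)_{k\ge2}$ on $V$ with strictly positive entries such that
\begin{equation}\label{margins}
S_k\one=s_k\one,\qquad \mu S_k=s_k\mu,
\end{equation}
the series
$$
M(x)=I-(1-\delta)xB-\sum_{k\ge2}x^kS_k
$$
is entire, and the only zero of $\det M$ is a simple zero at $x=1$.
\end{lem}

\begin{proof}
Let $\Pi(i,j)=\mu(j)/\mu(V)$. This is the spectral projection of $B$ for its simple eigenvalue $1$. By \eqref{disc}, the other eigenvalues of $B$ lie in the open unit disc. Thus $W=(1-\delta)(B-\Pi)$ has spectral radius $r(W)<1$, and $W\Pi=\Pi W=0$. Fix $\rho>1$ with $\rho\,r(W)<1$. For $N\ge1$, consider the entire function
$$
F(x)=\exp\Big(-\sum_{k=1}^N\frac{x^kW^k}{k}\Big)=I-xW-\sum_{k\ge2}x^kR_k .
$$
Each $R_k$ is a real multiple of $W^k$, so $R_k\one=0$ and $\mu R_k=0$. Put
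$$
a_k=\max_{i,j\in V}\frac{|R_k(i,j)|}{\Pi(i,j)} .
$$
As $N\to\infty$, $F(x)$ converges to $I-xW$ uniformly on $|x|\le\rho$. By Cauchy's estimates, $\sup_{k\ge2}\rho^ka_k$ tends to $0$. We fix $N$ so large that $\sum_kk^2a_k\le\delta$. Since $F$ is entire, we also have $a_k^{1/k}\to0$.

Let $(s_k)$ and $E$ be given by Lemma \ref{scalar}, and set $S_k=s_k\Pi+R_k$. These matrices satisfy \eqref{margins}, and their entries are strictly positive because $s_k>a_k$. From $(1-\delta)B=(1-\delta)\Pi+W$ we obtain
$$
M(x)=F(x)+(E(x)-1)\Pi .
$$
The range and the kernel of $\Pi$ are invariant under $F(x)$ and $M(x)$. On the range, which has dimension one, $F(x)$ is the identity and $M(x)$ is the multiplication by $E(x)$. On the kernel, $M(x)$ and $F(x)$ coincide. Hence $\det M(x)=E(x)\det F(x)$. The last factor never vanishes, since $F(x)$ is the exponential of a matrix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
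We first truncate the series $M$. For $L\ge2$, let $\tau_L=\sum_{k>L}s_k$ and
$$
M_L(x)=I-x\big((1-\delta)B+\tau_LI\big)-\sum_{k=2}^Lx^kS_k .
$$
As $L\to\infty$, $\det M_L$ converges to $\det M$ uniformly on $|x|\le3$. By Rouch\'e's theorem, we can fix $L$ such that $\det M_L$ has exactly one zero in this closed disc. By \eqref{sums} and \eqref{margins}, $M_L(1)\one=0$. Therefore
\begin{equation}\label{onezero}
\det M_L(x)\ne0\qquad\text{if }|x|\le3\text{ and }x\ne1 .
\end{equation}

Let $V'=V\times\{0,\dots,L-1\}$, where $(j,0)$ is identified with $j$. We define $G$ as the generator whose only transitions are
\begin{equation}\label{transitions}
\begin{array}{lll}
i\longrightarrow(j,k-1)&\text{at rate }c\,S_k(i,j),&\quad i,j\in V,\ 2\le k\le L,\\[3pt]
(j,k)\longrightarrow(j,k-1)&\text{at rate }c,&\quad j\in V,\ 1\le k\le L-1,
\end{array}
\end{equation}
and we set $A'=(1-\delta)A+G$. The rate of $G$ at a state of $V$ is $c(\delta-\tau_L)$, which proves (ii). Every state leads to $V$, and every state of $V$ leads to every $(j,L-1)$ because $S_L$ has strictly positive entries. So $A'$ is irreducible.

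\medskip\noindent
We now prove (i). Suppose that $A'f=\lambda f$ with $f\ne0$ and $|\lambda+c|\ge c/3$. Let $x=c/(c+\lambda)$, so that $|x|\le3$. At a state $(j,k)$ with $k\ge1$, the equation reads $f(j,k)=xf(j,k-1)$. In accordance with \eqref{laplace}, we get
$$
f(j,k)=x^kg(j),
$$
where $g$ is the restriction of $f$ to $V$. In particular $g\ne0$. On $V$, the equation becomes
$$
\lambda g=(1-\delta)Ag-c(\delta-\tau_L)g+c\sum_{k=2}^Lx^{k-1}S_kg .
$$
Adding $cg$ to both sides and multiplying by $x/c$, we find $M_L(x)g=0$. By \eqref{onezero}, $x=1$, that is, $\lambda=0$. The second assertion of (i) follows from the triangle inequality.

\medskip\noindent
For (iii), let $\mu'=\mu$ on $V$ and $\mu'(j,k)=\mu(j)\sum_{l=k+1}^Ls_l$ for $k\ge1$, an empty sum being $0$. By \eqref{margins}, the flow of $G$ into $(j,k)$, $k\ge1$, is
$$
c\,s_{k+1}\mu(j)+c\,\mu'(j,k+1)=c\,\mu'(j,k),
$$
and the flow into $j\in V$ is $c\,\mu'(j,1)=c(\delta-\tau_L)\mu(j)$. In both cases it equals the outgoing flow. Hence $\mu'G=0$ and $\mu'A'=0$. Finally,
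$\mu'(V')=\mu(V)\big(1+\sum_{l=2}^L(l-1)s_l\big)\le e^{2\delta}\mu(V)$ by \eqref{sums}.
\end{proof}

\section{A Markov chain with spectrum $\{1\}$}\label{sec:main}

We now apply Proposition \ref{step} infinitely many times. The rates of the added states decrease geometrically, so the generators converge in operator norm.

\begin{thm}\label{main}
Let $P$ be a stochastic matrix on $\{1,\dots,m\}$ and let $\eps\in(0,1)$. There is an irreducible stochastic matrix $T$ on $\Nat$, with an invariant probability $\pi$, such that
\begin{enumerate}[{\normalfont(i)}]
\item $\sum_{j\in\Nat}|T(i,j)-P(i,j)|\le\eps$ for every $i\le m$;
\item for every $p\in[1,\infty]$, the operator $T-I$ is compact on $\ell^p(\pi)$, and the spectrum of $T$ on $\ell^p(\pi)$ is $\{1\}$.
\end{enumerate}
\end{thm}

\noindent
By irreducibility, $T(i,i)<1$ for every $i$. So $T$ does not dominate the identity, and \eqref{HdP} is false. The operator $T$ is a contraction on $\ell^p(\pi)$, a space which is isometrically lattice isomorphic to $\ell^p$.

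\begin{proof}[Proof of Theorem \ref{main}]
Let $V_0=\{1,\dots,m\}$ and $P_0(i,j)=(1-\eps/4)P(i,j)+\eps/(4m)$. This stochastic matrix has strictly positive entries, so its eigenvalues other than $1$ lie in the open unit disc. Thus $A_0=P_0-I$ is an irreducible generator satisfying \eqref{disc} with $c=1$. Set
$$
c_n=(2/3)^n,\qquad\delta_n=\eps\,2^{-n-4},\qquad n\ge0 .
$$
Given $A_n$ on $V_n$, Proposition \ref{step} with parameters $c_n$ and $\delta_n$ yields an irreducible generator
\begin{equation}\label{recursion}
A_{n+1}=(1-\delta_n)A_n+G_n
\end{equation}
on a finite set $V_{n+1}\supsetneq V_n$, which satisfies \eqref{disc} with $c=c_{n+1}$. By induction, the rates of $A_n$ are at most $1$. Moreover, \eqref{disc} gives
\begin{equation}\label{radius}
r(A_n)\le2c_n .
\end{equation}
We identify $\bigcup_nV_n$ with $\Nat$, keeping the labels of $V_0$. The invariant measures of Proposition \ref{step}(iii) extend each other, and their masses are bounded since $\sum_n\delta_n<\infty$. After normalization, they define a probability $\pi>0$ on $\Nat$ such that $\pi A_n=\pi G_n=0$ for all $n$.

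If $G$ is a generator with rates at most $q$ and $\pi G=0$, then $I+G/q$ is stochastic and preserves $\pi$. By Jensen's inequality it is a contraction on $\ell^p(\pi)$, so $\|G\|_p\le2q$, where $\|\cdot\|_p$ is the operator norm on $\ell^p(\pi)$. Hence \eqref{recursion} gives
$$
\|A_{n+1}-A_n\|_p\le2\delta_n+2c_n,\qquad1\le p\le\infty .
$$
The right-hand side is summable, so $(A_n)$ converges in each of these norms. Let $Q$ be the limiting matrix. Since $\|\cdot\|_\infty$ is the supremum of the $\ell^1$ norms of the rows, $Q$ is a generator with rates at most $1$. The convergence for $p=1$ gives $\pi Q=0$. Thus $T=I+Q$ is stochastic and preserves $\pi$. For $p<\infty$, the limit of $(A_n)$ on $\ell^p(\pi)$ agrees with $Q$ on finitely supported functions, hence everywhere.

As a norm limit of operators of finite rank, $Q$ is compact on each $\ell^p(\pi)$. By \eqref{radius} and Lemma \ref{continuity}, its spectrum is $\{0\}$. This proves (ii).

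By \eqref{transitions}, for distinct $i,j\in V_n$ we have $Q(i,j)=A_n(i,j)\prod_{l\ge n}(1-\delta_l)$. The product is positive and each $A_n$ is irreducible on $V_n$, so $T$ is irreducible. Finally, for $i\in V_0$, the row $i$ of $A_{n+1}-A_n$ has $\ell^1$ norm at most $2\delta_n+2c_n\delta_n\le4\delta_n$. The row $i$ of $P_0-P$ has $\ell^1$ norm at most $\eps/2$, and $\sum_n4\delta_n=\eps/2$. This proves (i).
\end{proof}

\noindent
The next corollary shows that counterexamples are plentiful, and that they also exist on spaces without atoms. By a Markov operator on $\ell^1$ we mean the action $\nu\mapsto\nu R$ of a stochastic matrix $R$ on finite measures.

\begin{cor}\label{dense}
\begin{enumerate}[{\normalfont(i)}]
\item Every Markov operator on $\ell^1$ is a strong limit of irreducible Markov operators with spectrum $\{1\}$.
\item There is a doubly stochastic operator on $[0,1]$ which does not dominate the identity and has spectrum $\{1\}$ on $L^p[0,1]$ for every $p\in[1,\infty]$.
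\end{enumerate}
\end{cor}

\begin{proof}
(i) The norm of a matrix acting on measures is $\|\cdot\|_\infty$. So the matrices of Theorem \ref{main} also have spectrum $\{1\}$ on $\ell^1$. Given a stochastic matrix $R$, let $P_m$ be its $m\times m$ corner, with the missing mass of each row added to the diagonal. Let $T_m$ be given by Theorem \ref{main} for $P_m$ and $\eps=1/m$, $m\ge2$. Each row of $T_m$ converges in $\ell^1$ to the corresponding row of $R$. As these operators are contractions, $T_m\to R$ strongly.

(ii) Take $T=I+Q$ and $\pi$ from Theorem \ref{main}. By cutting $[0,1]$ into intervals of lengths $\pi(i)$, we identify it, up to null sets, with $\Nat\times[0,1]$ endowed with $\pi\otimes\mathrm{Leb}$. The operator
$$
\widetilde Tf(i,y)=\sum_jT(i,j)f(j,y)
$$
is positive, and preserves the constants and the integral. Testing it on the indicator of $\{1\}\times[0,1]$ shows that it does not dominate $I$. The norms of $(\widetilde T-I)^k$ on $L^\infty$ and on $L^1$ are at most
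$$
\sup_i\sum_j|Q^k(i,j)|=\|Q^k\|_\infty\qquad\text{and}\qquad\sup_j\sum_i\frac{\pi(i)}{\pi(j)}|Q^k(i,j)|=\|Q^k\|_1 .
$$
The $k$-th roots of both quantities tend to $0$. By the Riesz--Thorin theorem, $\widetilde T-I$ is quasinilpotent on every $L^p$.
\end{proof}

\section{Behavior of the inverse of a Markov semigroup}\label{sec:inverse}

In this section, generators on $\Nat$ act on measures, and $\|\cdot\|$ is the operator norm on $\ell^1$. For $M\ge1$, we set
$$
\Gamma(M)=\sup\big\{\|Q\|:\ Q\text{ is a bounded generator and }\|e^{-Q}\|\le M\big\}.
$$
Gl\"uck \cite{Gluck} proved that $\Gamma(M)$ is finite. His motivation was Kendall's conjecture that an invertible Markov semigroup on $\ell^1$ has a bounded generator, a proof of which is given in the recent preprint \cite{Kendall26}. If a generator $Q$ has a spectral value with real part $-a<0$, then $\|e^{-tQ}\|\ge e^{at}$. One might therefore expect $\Gamma(M)$ to be of order $\log M$. We show that this is not so.

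\begin{thm}\label{inverse}
\begin{enumerate}[{\normalfont(i)}]
\item There is an irreducible, positive recurrent chain with bounded generator $Q$ such that
$$
\lim_{t\to+\infty}\frac1t\log\|e^{-tQ}\|=0 .
$$
\item We have $\Gamma(M)/\log M\to+\infty$ as $M\to+\infty$, and $\Gamma(M)\le8e^4\lceil\log M\rceil^3$ for $M\ge e^2$.
\end{enumerate}
\end{thm}

\noindent
For the chain in (i), the total variation distance between two laws decreases in time $t$ by a factor which is at least $e^{-o(t)}$, uniformly in the two laws. We do not determine the exact order of $\Gamma$ between the two bounds in (ii).

\begin{proof}[Proof of Theorem \ref{inverse}(i)]
Let $Q=T-I$ be given by Theorem \ref{main}. For every $\eta>0$, there is $C_\eta$ such that $\|Q^k\|\le C_\eta\eta^k$ for all $k\ge0$. Hence $1\le\|e^{-tQ}\|\le C_\eta e^{\eta t}$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}(ii)]
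Fix $C>0$ and let $Q$ be as in (i). For large $M$ and $t=C\log M$, we have $\|e^{-tQ}\|\le M$. Thus $\Gamma(M)\ge C\|Q\|\log M$, which proves the first assertion.

Let now $Q$ be any bounded generator with $\|e^{-Q}\|\le M$. Let $q$ be the supremum of its rates, so that $\|Q\|=2q$, and let $k=\lceil\log M\rceil\ge2$. We may assume that $q>4k$, and we set $r=\sqrt{k/q}<1/2$. Since $I+Q/q$ is stochastic, for $|z-1|=r$ we have
$$
\|e^{zQ}\|\le e^{q(|z|-\operatorname{Re}z)}\le e^{qr^2}=e^k .
$$
Cauchy's estimate at $z=1$ gives $\|Q^k\|\le M\|Q^ke^Q\|\le k!\,h^{-k}$, where $h=r/e^2$. As $e^{tQ}$ is a contraction for $t\ge0$, its Taylor polynomial of degree $k-1$ at $0$ differs from it by at most $1$ on $[0,h]$. This polynomial has therefore norm at most $2$ on $[0,h]$, and its derivative at $0$ is $Q$.

Markov's inequality states that $|f'(0)|\le2d^2h^{-1}\sup_{[0,h]}|f|$ for a real polynomial $f$ of degree at most $d$. Applying it after composition with a norming functional, we get $2q\le4k^2/h=4e^2k^{3/2}\sqrt q$. Hence $q\le4e^4k^3$.
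\end{proof}

\section{Application to general Banach lattices}\label{sec:lattices}

An \emph{atom} of a Banach lattice $X$ is a vector $e>0$ such that every $y\in[0,e]$ is a multiple of $e$. We only consider atoms of norm $1$, so that distinct atoms are disjoint. The span of an atom $e$ is a projection band, and the band projection is $y\mapsto e^*(y)e$ for a positive functional $e^*$ of norm $1$. We write $f\otimes e^*$ for the operator $y\mapsto e^*(y)f$. For distinct atoms $e_1,\dots,e_N$, we have $0\le\sum_ie_i\otimes e_i^*\le I$.

\begin{thm}\label{lattices}
Let $X$ be a complex Banach lattice.
\begin{enumerate}[{\normalfont(i)}]
\item If $X$ has infinitely many atoms, there is a positive operator $T$ on $X$ such that $T-I$ is compact, $\sigma(T)=\{1\}$ and $T\not\ge I$.
\item If $X$ has order continuous norm and finitely many atoms, there is no such operator.
\end{enumerate}
\end{thm}

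\noindent
Point (i) applies to $c_0$ and, more generally, to every infinite-dimensional space with a $1$-unconditional basis. Point (ii) explains why compactness is lost in Corollary \ref{dense}(ii) for $p<\infty$.

\begin{proof}[Proof of Theorem \ref{lattices}(i)]
We run the recursion \eqref{recursion} with $c_n=(2/3)^n$ and with numbers $\delta_n\le2^{-n-2}$ to be chosen. We start from the generator $A_0$ on $\{1,2\}$ whose two rates equal $1/2$; its nonzero eigenvalue is $-1$. Along the way, we assign to each state $u$ a weight $w_u>0$ and an atom $e_u$, with distinct atoms for distinct states. To a matrix $A$ on $V_n$ we associate the operator
$$
\widehat A=\sum_{u,v\in V_n}A(u,v)\,\frac{w_u}{w_v}\ e_u\otimes e_v^* .
$$
It has the same nonzero eigenvalues as $A$. Moreover $I+\widehat A_n\ge0$, because the rates of $A_n$ are at most $1$.

The weights and atoms of the two initial states are arbitrary. Suppose that those of $V_n$ have been chosen. We take first $w>0$, and then $\delta_n$, so small that
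\begin{equation}\label{choices}
\sum_{j\in V_n}\frac{w}{w_j}\le1,\qquad\delta_n\sum_{i\in V_n}\frac{w_i}{w}\le1,\qquad\delta_n\|\widehat A_n\|\le c_n .
\end{equation}
We apply Proposition \ref{step} and give the weight $w$ to all the new states $(j,k)$. We list these states in lexicographic order and assign to them, in this order, unused atoms provided by Lemma \ref{ramsey}. By \eqref{transitions}, the operator $\widehat G_n/c_n$ is the sum of four terms.
\begin{itemize}
\item The diagonal term lies between $-I$ and $0$, so its norm is at most $1$.
\item The transitions from $V_n$ to the new states contribute a term of norm at most $\sum_{i,j,k}S_k(i,j)w_i/w$, which is at most $1$ by \eqref{sums}, \eqref{margins} and \eqref{choices}.
\item The transitions $(j,1)\to j$ contribute a term of norm at most $\sum_jw/w_j\le1$.
\item The transitions $(j,k)\to(j,k-1)$ with $k\ge2$ contribute $\sum e_{(j,k)}\otimes e^*_{(j,k-1)}$. This positive operator is dominated by the shift of Lemma \ref{ramsey}, so its norm is at most $2$.
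\end{itemize}
Hence $\|\widehat A_{n+1}-\widehat A_n\|\le6c_n$, and $\widehat A_n$ converges in norm to a compact operator $K$. The operator $T=I+K$ is positive, and $\sigma(T)=\{1\}$ by \eqref{radius} and Lemma \ref{continuity}. Finally,
$$
e_1^*(Ke_1)=\lim_nA_n(1,1)\le-\frac12\prod_n(1-\delta_n)<0,
$$
so $T\not\ge I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattices}(ii)]
Let $T=I+K\ge0$, with $K$ compact and quasinilpotent. We prove that $K\ge0$. Write $X=X_1\oplus X_2$, where $X_1$ is the span of the atoms and $X_2$ is the complementary band, and let $(K_{ab})$ be the blocks of $K$. The operators $K_{12}$, $K_{21}$ and $I+K_{22}$ are positive, and the finite matrix $K_{11}$ has nonnegative off-diagonal entries.

We first show that $K_{22}\ge0$. Let $y>0$ in $X_2$. The band generated by $y$ has order continuous norm and a weak unit. By \cite[Theorem 1.b.14]{LT}, it is a lattice of functions on a probability space, lying between $L^\infty$ and $L^1$, in which $y$ is a constant function and all continuous functionals are given by integrable functions. This probability space has no atoms, so it carries a sequence $(r_n)$ of independent symmetric signs, and $r_ny\to0$ weakly. Let $P_n$ be the band projection of $X_2$ associated with the set $\{r_n=1\}$. Then $U_n=2P_n-I$ is an isometry, $U_ny=r_ny$, and
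$$
K_{22}-U_nK_{22}U_n=2P_n(I+K_{22})(I-P_n)+2(I-P_n)(I+K_{22})P_n\ge0 .
$$
By compactness $\|K_{22}U_ny\|\to0$, so that $K_{22}y\ge0$.

It remains to show that the diagonal of $K_{11}$ vanishes. The spectral radius of a positive operator belongs to its spectrum, and $I+K_{22}$ is a compression of $T$ to a band. Hence $1+r(K_{22})\le r(T)=1$, and $K_{22}$ is quasinilpotent. For $\lambda\ne0$, let
$$
\Sigma(\lambda)=\sum_{k\ge0}\lambda^{-k-1}K_{12}K_{22}^kK_{21}.
$$
The Schur complement $\lambda-K_{11}-\Sigma(\lambda)$ is invertible, and its inverse is the first diagonal block of $(\lambda-K)^{-1}=(1+\lambda-T)^{-1}$. For $\lambda>0$ this inverse is positive. Applying it to a nonnegative Perron eigenvector, we see that the largest real eigenvalue of $K_{11}+\Sigma(\lambda)$ is smaller than $\lambda$.

The communicating classes of $K_{11}+\Sigma(\lambda)$ do not depend on $\lambda>0$, and each nonzero entry of $\Sigma(\lambda)$ increases to $+\infty$ as $\lambda\downarrow0$. If such an entry had both indices in the same class, the largest real eigenvalue would tend to $+\infty$, a contradiction. So $\Sigma$ vanishes on the diagonal blocks of the corresponding block triangular form, and
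$$
\det(\lambda-K_{11})=\det\big(\lambda-K_{11}-\Sigma(\lambda)\big)\ne0\qquad\text{for all complex }\lambda\ne0 .
$$
Thus $I+K_{11}$ is a nonnegative matrix with spectrum $\{1\}$. By the trace argument of the introduction, all its diagonal entries equal $1$.
\end{proof}

\appendix
\section{Two technical results}\label{app:tools}

The first lemma is a special case of the continuity of the spectrum at compact operators \cite{Newburgh}.

\begin{lem}\label{continuity}
Let $(K_n)$ be bounded operators on a complex Banach space, converging in norm to a compact operator $K$. If $r(K_n)\to0$, then $\sigma(K)=\{0\}$.
\end{lem}

\begin{proof}
A nonzero point $\lambda\in\sigma(K)$ would be isolated. Take a closed disc centered at $\lambda$ which contains neither $0$ nor any other point of $\sigma(K)$, and let $\gamma$ be its boundary. For large $n$, the disc does not meet $\sigma(K_n)$, so $\oint_\gamma(z-K_n)^{-1}dz=0$. The resolvents converge uniformly on $\gamma$, hence $\oint_\gamma(z-K)^{-1}dz=0$. This is impossible, since the Riesz projection of an isolated spectral point is nonzero.
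\end{proof}

\noindent
The second lemma is the Ramsey argument behind the spreading models of Brunel and Sucheston \cite{BS}.

\begin{lem}\label{ramsey}
Let $N\ge2$. Every infinite set of atoms of a Banach lattice contains distinct atoms $e_1,\dots,e_N$ such that the shift $\sum_{i<N}e_{i+1}\otimes e_i^*$ has norm at most $2$.
\end{lem}

\begin{proof}
Take a sequence $(f_n)$ of distinct atoms in the set. Each tuple $n_1<\dots<n_{N-1}$ defines a norm $a\mapsto\|\sum_ia_if_{n_i}\|$ on $\R^{N-1}$, which lies between $\max_i|a_i|$ and $\sum_i|a_i|$. On the sphere $\max_i|a_i|=1$, these norms are uniformly bounded, equicontinuous and at least $1$. By the Arzel\`a--Ascoli theorem, they can be divided into finitely many classes such that two norms of the same class are within a factor $2$ of each other.

By Ramsey's theorem, there are $N$ terms $e_1,\dots,e_N$ of the sequence, in increasing order, all of whose $(N-1)$-tuples belong to one class. For every real vector $y$,
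$$
\Big\|\sum_{i<N}e_i^*(y)e_{i+1}\Big\|\le2\Big\|\sum_{i<N}e_i^*(y)e_i\Big\|\le2\|y\| .
$$
The shift is positive, so it has the same norm on the complex lattice.
\end{proof}

\section{Examples}\label{app:examples}

\begin{example}\label{ex:one}
This explicit chain shows how a fast state can be hidden from the spectrum by slower ones. We have
$$
(1-x)e^{2x}=1+x-\sum_{k\ge3}b_kx^k,\qquad b_k=\frac{2^{k-1}(k-2)}{k!},\qquad\sum_{k\ge3}b_k=2 .
$$
Consider the chain on $\{0,\dots,L-1\}$ which goes down by one step at rate $1$, and jumps from $0$ to $k-1$ at rate $b_k$ for $3\le k\le L$. The rate $q_L$ of the state $0$ tends to $2$. If $\lambda\ne-1$ is an eigenvalue, then $x=1/(1+\lambda)$ is a root of $1+(q_L-1)x-\sum_{k=3}^Lb_kx^k$. These polynomials vanish at $1$ and converge locally uniformly to $(1-x)e^{2x}$. So all the nonzero eigenvalues tend to $-1$ as $L\to\infty$, although one diagonal entry tends to $-2$.
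\end{example}

\begin{example}
Apply the construction of Theorem \ref{main} to the transposition of two states, with $\eps=1/2$. The largest rate $q_n$ of $A_n$ is at least $1/2$. Then $I+A_n/q_n$ is a finite irreducible stochastic matrix with a zero diagonal entry, and by \eqref{radius} all its eigenvalues lie within $4(2/3)^n$ of $1$. Lower bounds on the diameter of the spectrum of a nonnegative matrix with a zero diagonal entry, relative to its spectral radius, are studied in \cite{Drnovsek13}. This example shows that no positive bound holds uniformly in the dimension.
\end{example}

\begin{example}
In Theorem \ref{main}, the chain cannot be reversible, since a self-adjoint quasinilpotent operator is zero. Nor can $Q=T-I$ be Hilbert--Schmidt on $\ell^2(\pi)$. Indeed, $Q^2$ would then be a quasinilpotent operator of trace class, and Lidskii's theorem would give
$$
0=\operatorname{tr}Q^2=\sum_{i,j}Q(i,j)Q(j,i)\ge\sum_iQ(i,i)^2>0 .
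$$
\end{example}

\end{document}
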